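\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\dv}{div}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lprop}[ltheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Absolute continuity of stationary measures via the div--curl lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two volume preserving Anosov diffeomorphisms of $\TT^2$ with common cone fields and everywhere transverse unstable directions. Compose at random maps that are close to them but need not preserve volume. Brown, Lee, Obata and Ruan proved that the stationary SRB measure of such a system has a density in $L^2$. We give a short proof of their theorem. We iterate densities instead of measures on unstable curves, and we derive the transversality estimate from the div--curl lemma. This gives a Lasota--Yorke inequality for the ordinary $L^2$ norm.
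\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu$ be a probability measure on the diffeomorphism group of a closed manifold. A probability measure $\nu$ on the manifold is \emph{$\mu$-stationary} if $\nu=\int h_*\nu\,d\mu(h)$. A basic problem is to describe these measures, and in particular to decide when they have a density.

\subsection{Prior results in homogeneous and smooth dynamics}

For Zariski dense groups of toral automorphisms, ergodic stationary measures are finitely supported or Haar, by the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and of Benoist and Quint \cite{BQ}. For surface diffeomorphisms, Brown and Rodriguez Hertz \cite{BRH} showed that a hyperbolic ergodic stationary measure with a random stable direction is finitely supported or SRB. When the maps do not preserve volume, an SRB measure may be singular.

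Brown, Lee, Obata and Ruan \cite{BLOR24} proved absolute continuity for dissipative perturbations of a pair of conservative Anosov maps. This is Theorem \ref{thm:main} below. They adapt the transversality method of Tsujii \cite{Tsu01,Tsu05}: the measure is decomposed along unstable curves, and a family of semi-norms is estimated at small scales. They later extended this method to systems that are only expanding on average \cite{BLOR25}.

A second approach is spectral. Using pseudodifferential operators, DeWitt and Dolgopyat \cite{DD} proved an essential spectral gap on Sobolev spaces for $C^\infty$ conservative systems that are coexpanding on average. They deduced that small dissipative perturbations have stationary densities in $H^s$. Ben Ovadia \cite{BO} proves quasi-compactness for dissipative $C^{1+}$ systems. B\'enard and Zhang \cite{BZ} obtain $H^s$ densities for $C^2$ walks near the conservative regime, as part of a classification of stationary measures. These later works reach far beyond Anosov maps. Our aim is only to prove the theorem of \cite{BLOR24} by elementary means.

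\subsection{Overview of the proof}

From \cite{Tsu01,Tsu05,BLOR24} we keep the general plan: expand a squared norm as an integral over pairs of words, treat transverse pairs separately, and iterate a Lasota--Yorke inequality. We change it in three ways.

\begin{enumerate}
\item We iterate the volume, so every measure that occurs has a density and we can use the $L^2$ norm itself. The maps almost preserve volume, so they almost preserve this norm. No scale-dependent semi-norms are needed.
\item It is then enough to gain a fixed amount at a fixed time $k$. We use just one family of transverse pairs: one word ends with $k$ maps near $f$, and the other with $k$ maps near $g$. No estimate on the distribution of unstable directions is needed.
\item Each density is the length of an unstable vector field with controlled divergence. For transverse pairs, the product of the densities is bounded by a multiple of the wedge product of the fields. Parseval's identity bounds its integral, with no covering argument.
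\end{enumerate}

The inequality used in (3) is a quantitative form of the div--curl lemma of Murat and Tartar \cite{Mur,Tar}, with its usual Fourier proof. Related inequalities for transverse planar vector fields appear in geometric measure theory; see \cite{DPP}. We have not seen the lemma used for Tsujii's estimate before.

\subsection{Setting and statement of the main theorem}

Let $m$ be a probability measure on $\TT^2=\RR^2/\ZZ^2$ with a smooth positive density, and let $f,g\in\Diff^2(\TT^2)$ preserve $m$. The hypotheses of \cite{BLOR24} are as follows.

\begin{enumerate}
\item[\textbf{(C1)}] Each $\star\in\{f,g\}$ is Anosov, with splitting $E^s_\star\oplus E^u_\star$.
\item[\textbf{(C2)}] There are continuous cone fields $\cC^s,\cC^u$, Riemannian metrics $q^s,q^u$, and constants $0<\lambda_{s,-}<\lambda_{s,+}<1<\lambda_{u,-}<\lambda_{u,+}$ such that, for both $h=f$ and $h=g$:
\begin{itemize}
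\item $Dh$ maps $\cC^u$ into itself, and multiplies the $q^u$-length of its nonzero vectors by factors in $(\lambda_{u,-},\lambda_{u,+})$;
\item $Dh^{-1}$ maps $\cC^s$ into itself, and multiplies the $q^s$-length of its nonzero vectors by factors in $(\lambda_{s,+}^{-1},\lambda_{s,-}^{-1})$.
\end{itemize}
\item[\textbf{(C3)}] The lines $E^u_f(x)$ and $E^u_g(x)$ are distinct at every point $x$.
\end{enumerate}

\begin{ltheorem}[{\cite[Theorem A]{BLOR24}}]\label{thm:main}
Assume \textbf{(C1)}--\textbf{(C3)} and let $\beta\in(0,\frac12]$. Then $f$ and $g$ have neighborhoods $\cU_f$ and $\cU_g$ in $\Diff^2(\TT^2)$ for which the following holds. If a probability measure $\mu$ satisfies
\begin{equation}\label{eq:mu}
\mu(\cU_f\cup\cU_g)=1\quad\text{and}\quad \mu(\cU_f),\ \mu(\cU_g)\in[\beta,1-\beta],
\end{equation}
then its unique stationary SRB measure $\nu$ is absolutely continuous with respect to $m$, and $d\nu/dm\in L^2(m)$.
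\end{ltheorem}

All the work is in the next statement, whose proof uses no ergodic theory.

\begin{lprop}\label{prop:main}
Assume \textbf{(C1)}--\textbf{(C3)} and let $\beta\in(0,\frac12]$. There are arbitrarily small $C^2$-neighborhoods $\cU_f$ and $\cU_g$ such that every $\mu$ satisfying \eqref{eq:mu} has a stationary measure $u\,m$ with $u\in L^2(m)$.
\end{lprop}

\section{Preliminaries}

\subsection{Stationary SRB measures}\label{sec:srb}

Let $\nu$ be $\mu$-stationary. For $\mu^\ZZ$-almost every sequence $\omega=(f_j)_{j\in\ZZ}$, the weak limit
\[
\nu_\omega=\lim_{n\to\infty}(f_{-1}\circ\dots\circ f_{-n})_*\nu
\]
exists. One calls $\nu$ \emph{SRB} if, almost surely, $\nu_\omega$ has absolutely continuous conditional measures on the unstable manifolds $W^u(\omega,x)$.

The statement of Theorem \ref{thm:main} presupposes that there is only one stationary SRB measure when $\cU_f$ and $\cU_g$ are small. This is the standard Hopf argument of \cite[Chapter VII]{LQ}, recalled for this setting in \cite[Section 2.2]{BLOR24}, and we take it as given. To recognize the measure that we construct, we use the following classical fact.

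\begin{theorem}[{\cite{LY}, \cite[Chapter IV and Theorem VI.1.1]{LQ}}]\label{thm:LY}
Let $\mu$ be a probability measure on $\Diff^2(\TT^2)$ such that $\log^+\|h\|_{C^2}+\log^+\|h^{-1}\|_{C^2}$ is $\mu$-integrable. Let $\nu\ll m$ be $\mu$-stationary, with a positive Lyapunov exponent almost everywhere. Then $\nu$ is SRB.
\end{theorem}

This goes in the direction opposite to Theorem \ref{thm:main}. In our setting it has a short direct proof, which we include in Appendix \ref{app}.

\subsection{Two normalizations}\label{sec:norm}

In proving Proposition \ref{prop:main}, we may assume that $m$ is Lebesgue measure. Indeed, let $\varrho$ be the density of $m$, put $\bar\varrho(x)=\int_0^1\varrho(x,t)\,dt$, and conjugate by the diffeomorphism
\[
(x,y)\mapsto\Big(\int_0^x\bar\varrho(t)\,dt,\ \frac{1}{\bar\varrho(x)}\int_0^y\varrho(x,t)\,dt\Big),
\]
whose Jacobian is $\varrho$.

We may also assume that $E^u_f$ and $E^u_g$ are orientable, since every line field becomes orientable on the cover $z\mapsto 2z$ of $\TT^2$. Fix lifts of $f$ and $g$, and lift nearby maps to nearby lifts. The hypotheses pass to the cover, and a stationary $L^2$ density projects to a stationary $L^2$ density.

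\subsection{Other notation}

Lengths and angles of vectors are Euclidean, and $v\wedge w=v_1w_2-v_2w_1$. Cones are regarded as unions of lines, and $\sphericalangle$ is the angle between lines. For functions and vector fields, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(m)$.

Let $e_f$ and $e_g$ be continuous unit vector fields spanning $E^u_f$ and $E^u_g$. By \textbf{(C3)}, after changing the sign of $e_g$ if necessary, there is $\theta\in(0,\frac13]$ with $e_f\wedge e_g\ge3\theta$ everywhere. Hence unit vectors $v,w$ at the same point satisfy
\begin{equation}\label{eq:wedge}
|v-e_f|\le\theta\ \text{ and }\ |w-e_g|\le\theta\quad\Longrightarrow\quad v\wedge w\ge\theta.
\end{equation}

A diffeomorphism $H$ acts on densities by the positive operator
\[
P_Hu=\frac{u}{|\det DH|}\circ H^{-1}.
\]
We have $H_*(u\,m)=(P_Hu)\,m$ and $P_{F\circ H}=P_FP_H$. A change of variables gives
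\begin{equation}\label{eq:L2}
\|P_Hu\|_2^2=\int\frac{u^2}{|\det DH|}\,dm.
\end{equation}
We write $P=\int P_h\,d\mu(h)$. A probability measure $u\,m$ is stationary exactly when $Pu=u$.

\section{Preparatory lemmas}

\subsection{Cones for long words}

The first lemma collects routine consequences of the cone condition.

\begin{lem}\label{lem:cones}
There are an integer $k\ge1$, a field of closed cones $\cK$, a smooth unit vector field $X$ contained in $\cK$, and $C^1$-neighborhoods $\cU_f$ and $\cU_g$ with the following properties. If $F$ is a composition of $k$ maps from $\cU_f\cup\cU_g$ and $w\in\cK_x$ is a unit vector, then:
\begin{enumerate}
\item[(a)] $DF(x)w\in\cK_{F(x)}$;
\item[(b)] $|DF(x)w|^2>2\|DF(x)\|$;
\item[(c)] if all $k$ maps lie in the same $\cU_\star$, then $\sphericalangle\big(DF(x)w,E^u_\star(F(x))\big)<\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cC$ be the closure of $\cC^u$, and let $\lambda=\lambda_{u,-}$. First let $F$ be a composition of $n$ maps from $\{f,g\}$, and let $v\in\cC_x$ be a unit vector. Write $F_j$ for the composition of the first $j$ maps. By \textbf{(C2)}, $a_j:=|DF_j(x)v|\ge c\lambda^j$ for a uniform $c>0$. Since area is preserved, in orthonormal bases starting with $v$ and $DF_j(x)v/a_j$ we have
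\[
DF_j(x)=\begin{pmatrix}a_j&b_j\\0&\pm1/a_j\end{pmatrix},
\qquad b_0=0,\qquad
\frac{|b_{j+1}|}{a_{j+1}}\le\frac{|b_j|}{a_j}+\frac{B}{a_ja_{j+1}},
\]
where $B$ bounds $\|Df\|$ and $\|Dg\|$. Summing over $j$, we get $\|DF(x)\|\le C|DF(x)v|$ for a uniform $C\ge1$.

Let $\cK_x$ consist of the lines whose angle with $\cC_x$ is at most $\delta=1/(2C)$. Given a unit vector $w\in\cK_x$, choose a unit vector $v\in\cC_x$ with $|w-v|\le\delta$. Then $|DF(x)w|\ge\frac12|DF(x)v|$, and so
\[
|DF(x)w|\ge\tfrac12c\lambda^n,\qquad \|DF(x)\|\le2C|DF(x)w|.
\]
This gives (b) for large $n$. Area preservation also gives, for every unit vector $v'$,
\[
\sin\sphericalangle\big(DF(x)v',DF(x)w\big)\le\frac1{|DF(x)v'|\,|DF(x)w|}.
\]
Taking $v'=v$, we see that the angle from $DF(x)w$ to $\cC_{F(x)}$ tends to zero uniformly as $n\to\infty$. Taking $F=f^n$ and $v'=e_f(x)$, we see that $Df^n\cK$ converges uniformly to $E^u_f$. The same holds for $g$. As $\cC$ is closed and invariant, it follows that $E^u_f\subset\cC$. So any smooth unit field close to $e_f$ can serve as $X$.

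Fix $n=k$ so large that (b) and (c) hold for compositions of $f$ and $g$, and that the angle from $DF(x)w$ to $\cC_{F(x)}$ is less than $\delta$. These are finitely many strict inequalities between continuous functions on a compact set of pairs $(x,w)$. Hence they persist under $C^1$-small perturbations.
\end{proof}

\subsection{A div--curl inequality}

\begin{lem}\label{lem:divcurl}
Let $V,W$ be $C^1$ vector fields on $\TT^2$ with $\int|V|\,dm\le1$ and $\int|W|\,dm\le1$. For every $R\ge1$,
\[
\Big|\int V\wedge W\,dm\Big|\le 9R^2+\frac{\|\dv V\|_2\|W\|_2+\|V\|_2\|\dv W\|_2}{R}.
\]
\end{lem}

\begin{proof}
By Parseval's identity, the integral equals $\sum_{\xi\in\ZZ^2}\widehat V(\xi)\wedge\overline{\widehat W(\xi)}$. At most $9R^2$ terms have $|\xi|\le R$, and each of them has modulus at most $1$. For $|\xi|>R$, the identity
\[
|\xi|^2\,y\wedge z=(\xi\cdot y)(\xi\wedge z)-(\xi\wedge y)(\xi\cdot z),\qquad y,z\in\mathbb C^2,
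\]
bounds the modulus of the term by
\[
R^{-1}\Big(|\xi\cdot\widehat V(\xi)|\,|\widehat W(\xi)|+|\widehat V(\xi)|\,|\xi\cdot\widehat W(\xi)|\Big).
\]
The Fourier coefficients of $\dv V$ are $2\pi i\,\xi\cdot\widehat V(\xi)$, and likewise for $W$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Admissible curves and densities}

\subsection{Standing assumptions}\label{sec:standing}

Take $k$, $\cK$, $X$, $\cU_f$ and $\cU_g$ from Lemma \ref{lem:cones}, and put $p=\beta^k$. A \emph{block} is a composition of $k$ maps from $\cU=\cU_f\cup\cU_g$. Shrink $\cU_f$ and $\cU_g$ to disjoint $C^2$-neighborhoods, as small as we wish, so that the maps in $\cU$ and their inverses are bounded in $C^2$, and so that $|\det DF|^{-1}\le1+p^2$ for every block $F$. By \eqref{eq:L2}, every block satisfies
\begin{equation}\label{eq:block}
\|P_Fu\|_2^2\le(1+p^2)\|u\|_2^2 .
\end{equation}
Fix $K\ge1$ that bounds $\|DX\|$, $|\dv X|$, and $\|D^2F\|$ for all blocks $F$.

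\subsection{Curves}

One inequality controls both curvature and distortion.

\begin{dfn}
A parametrized $C^2$ curve $\gamma$ is \emph{admissible} if $\dot\gamma\in\cK\setminus\{0\}$ and $|\ddot\gamma|\le K|\dot\gamma|^2$.
\end{dfn}

The integral curves of $X$ are admissible.

\begin{lem}\label{lem:curves}
If $\gamma$ is admissible and $F$ is a block, then $\eta=F\circ\gamma$ is admissible and $|\dot\eta|\ge2|\dot\gamma|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cones}(a), $\dot\eta\in\cK$. Let $N=\|DF(\gamma(t))\|$. Lemma \ref{lem:cones}(b) gives $N\ge2$ and $|\dot\eta|^2\ge2N|\dot\gamma|^2\ge4|\dot\gamma|^2$. Since $\ddot\eta=DF\,\ddot\gamma+D^2F(\dot\gamma,\dot\gamma)$, we get
\[
|\ddot\eta|\le K(N+1)|\dot\gamma|^2\le 2KN|\dot\gamma|^2\le K|\dot\eta|^2.\qedhere
\]
\end{proof}

\subsection{Densities}

For a composition $H$ of blocks, define a $C^1$ probability density and a $C^1$ unit vector field in $\cK$ by
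\[
\rho_H=P_H1,\qquad X_H=\frac{DH\,X}{|DH\,X|}\circ H^{-1}.
\]

\begin{lem}\label{lem:div}
For every composition $H$ of blocks, $|\dv(\rho_HX_H)|\le2K\rho_H$.
\end{lem}

\begin{proof}
Let $a=|DH\,X|$. For smooth $\varphi$, a change of variables and an integration by parts give
\[
\int\rho_HX_H\cdot\nabla\varphi\,dm=\int\frac Xa\cdot\nabla(\varphi\circ H)\,dm=-\int\dv\Big(\frac Xa\Big)\,\varphi\circ H\,dm .
\]
Thus $\dv(\rho_HX_H)=P_H\dv(X/a)$, and it suffices to show that $|\dv(X/a)|\le2K$.

Let $\gamma$ be an integral curve of $X$. By Lemma \ref{lem:curves}, $\eta=H\circ\gamma$ is admissible and $a\circ\gamma=|\dot\eta|\ge1$. Differentiating, we find $|X\cdot\nabla a|\le|\ddot\eta|\le Ka^2$ along $\gamma$. Therefore
\[
\Big|\dv\Big(\frac Xa\Big)\Big|\le\frac{|\dv X|}{a}+\frac{|X\cdot\nabla a|}{a^2}\le2K.\qedhere
\]
\end{proof}

\section{Absolute continuity of the stationary SRB measure}

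Let $\mu$ satisfy \eqref{eq:mu}. Let $\PP=\mu^k$ be the product measure on $\cU^k$; in integrals we identify a tuple of maps with its composition. The sets $\cU_f^k$ and $\cU_g^k$ are disjoint, and each has measure at least $p$. Define
\[
u_n=P^{kn}1=\int\rho_H\,d\PP^n(H),
\qquad
u_n^\star=\int_{\cU_\star^k}P_Fu_n\,d\PP(F)\quad(\star=f,g).
\]
These functions are continuous and nonnegative, with integral at most $1$.

\subsection{Transversality}

\begin{lem}\label{lem:trans}
For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $n$ and $\mu$, such that
\[
\langle u_n^f,u_n^g\rangle\le\varepsilon\|u_n^f\|_2\|u_n^g\|_2+C_\varepsilon .
\]
\end{lem}

\begin{proof}
Let $\Omega_\star$ be the set of words $G=F\circ H$ of $n+1$ blocks whose last block $F$ belongs to $\cU_\star^k$. Then $u_n^\star=\int_{\Omega_\star}\rho_G\,d\PP^{n+1}(G)$.

Let $G\in\Omega_\star$. By Lemma \ref{lem:cones}(a) and (c), the angle between $X_G$ and $E^u_\star$ is everywhere less than $\theta$. So the sign $\sigma_G$ of $X_G\cdot e_\star$ is constant on $\TT^2$ and locally constant in $G$, and $|\sigma_GX_G-e_\star|\le\theta$. Set
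\[
V_\star=\int_{\Omega_\star}\sigma_G\,\rho_GX_G\,d\PP^{n+1}(G).
\]
For fixed $n$ the integrands are bounded in $C^1$, so $V_\star$ is $C^1$. Lemma \ref{lem:div} and \eqref{eq:wedge} give the pointwise bounds
\[
|V_\star|\le u_n^\star,\qquad |\dv V_\star|\le2Ku_n^\star,\qquad V_f\wedge V_g\ge\theta\,u_n^fu_n^g .
\]
By Lemma \ref{lem:divcurl},
\[
\theta\,\langle u_n^f,u_n^g\rangle\le9R^2+\frac{4K}{R}\|u_n^f\|_2\|u_n^g\|_2 .
\]
Choose $R\ge1$ with $4K/R\le\theta\varepsilon$.
\end{proof}

\subsection{The Lasota--Yorke inequality}

\begin{lem}\label{lem:LY}
There is a constant $C_*$ such that, for all $n\ge0$,
\[
\|u_{n+1}\|_2^2\le\Big(1-\frac{p^2}{2}\Big)\|u_n\|_2^2+C_* .
\]
\end{lem}

\begin{proof}
Expand the square:
\[
\|u_{n+1}\|_2^2=\iint\langle P_Fu_n,P_{F'}u_n\rangle\,d\PP(F)\,d\PP(F').
\]
The disjoint sets $\cU_f^k\times\cU_g^k$ and $\cU_g^k\times\cU_f^k$ have total measure at least $2p^2$, and together they contribute $2\langle u_n^f,u_n^g\rangle$. On their complement, \eqref{eq:block} bounds the integrand by $(1+p^2)\|u_n\|_2^2$. It also gives $\|u_n^f\|_2\|u_n^g\|_2\le2\|u_n\|_2^2$. Hence, by Lemma \ref{lem:trans},
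\[
\|u_{n+1}\|_2^2\le\big((1-2p^2)(1+p^2)+4\varepsilon\big)\|u_n\|_2^2+2C_\varepsilon .
\]
Since $(1-2p^2)(1+p^2)\le1-p^2$, we may take $\varepsilon=p^2/8$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:LY} and induction, $\|P^{kn}1\|_2^2\le\max\{1,2C_*/p^2\}$ for all $n$. The operator $P$ is bounded on $L^2(m)$ by \eqref{eq:L2}, so the whole sequence $P^j1$ is bounded in $L^2(m)$. Let $u$ be a weak limit point in $L^2(m)$ of the averages $\bar u_N=\frac1N\sum_{j<N}P^j1$. Then $u\ge0$ and $\int u\,dm=1$. Since
\[
P\bar u_N-\bar u_N=\frac{P^N1-1}{N}\longrightarrow0,
\]
we have $Pu=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take neighborhoods as in Proposition \ref{prop:main}, small enough for the stationary SRB measure $\nu$ to be unique. Let $u\,m$ be the stationary measure given by the proposition. By Lemma \ref{lem:curves}, the top Lyapunov exponent is positive. So $u\,m$ is SRB, by Theorem \ref{thm:LY} or by Lemma \ref{lem:srb}. Therefore $\nu=u\,m$, and $d\nu/dm=u\in L^2(m)$.
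\end{proof}

\appendix

\section{A direct proof of the SRB property}\label{app}

This appendix is an alternative to quoting Theorem \ref{thm:LY}. It uses the unstable manifold theorem: for each $\omega\in\cU^\ZZ$, the sets $W^u(\omega,x)$ form a continuous foliation by $C^1$ curves, tangent to a continuous line field. The SRB property is preserved by the conjugacy and the projection of Section \ref{sec:norm}, so we keep the assumptions of Section \ref{sec:standing}.

\begin{lem}\label{lem:srb}
If $\mu(\cU)=1$, then every $\mu$-stationary measure $\nu=u\,m$ is SRB.
\end{lem}

\begin{proof}
Fix $\omega$ such that $(H_n)_*\nu\to\nu_\omega$, where $H_n=f_{-1}\circ\dots\circ f_{-kn}$. By Lemma \ref{lem:curves}, the integral curves of $X_{H_n}$ have curvature at most $K$, and for $j\le n$ the map $H_j^{-1}$ multiplies their lengths by at most $2^{-j}$. So these curves are precompact in $C^1$ on bounded time intervals, and every limit as $n\to\infty$ is a unit speed curve in an unstable leaf. Pass to a subsequence along which the fields $X_{H_n}$ induce the same orientation of the leaves. Their flows $\phi^n_t$ then converge, uniformly for $|t|\le1$, to a unit speed flow $\phi_t$ along the leaves.

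Let $\psi$ be a smooth positive function. The computation in Lemma \ref{lem:div} gives
\[
\dv\big((P_{H_n}\psi)X_{H_n}\big)=P_{H_n}\dv(\psi X/a),\qquad a=|DH_n\,X|\ge2^n .
\]
For large $n$ we have $|\dv(\psi X/a)|\le2K\psi+2^{-n}|\nabla\psi|\le3K\psi$. By Liouville's formula, the measure $\tau_n=(H_n)_*(\psi\,m)$ then satisfies $(\phi_t^n)_*\tau_n\le e^{3K}\tau_n$ for $|t|\le1$. Also, $\tau_n$ differs from $(H_n)_*\nu$ by $\|\psi-u\|_{L^1}$ in total variation. Test the inequality against a nonnegative continuous function, let $n\to\infty$, and then let $\psi\to u$ in $L^1$. This gives $(\phi_t)_*\nu_\omega\le e^{3K}\nu_\omega$ for $|t|\le1$. Replacing $t$ by $-t$, pushing forward by $\phi_t$ and integrating, we obtain
\[
\nu_\omega\le e^{3K}\int_0^1(\phi_t)_*\nu_\omega\,dt .
\]
The measure on the right is a superposition of arc length measures on unstable segments. So it has absolutely continuous conditional measures on the leaves, and hence so does $\nu_\omega$.
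\end{proof}

\end{document}
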